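\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dr}{\,\mathrm{d}r}

\title[Exact weak coupling asymptotics]{Exact weak coupling asymptotics for critical quasilinear operators in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the leading term, with its coefficient, of the ground state energy of a critical operator $-\Delta_p+V$ under a weak perturbation $-\alpha W$. For $p<N\le p^2$ this solves a problem of Das, Kova\v{r}\'{\i}k and Pinchover. We give a necessary and sufficient condition on $W$ for the formula to hold. We also treat, for every $p>1$, perturbations whose first order term vanishes.
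\end{abstract}
\maketitle

\section{\bf Introduction and main results}

\subsection{The set up}
Let $N\ge2$ and $1<p<\infty$. Throughout the paper $V,W\in L^\infty(\R^N)$ are real valued, and
\[
Q_0[u]=\int_{\R^N}\big(|\nabla u|^p+V|u|^p\big)\dx,\qquad
\lambda(\alpha)=\inf_{0\ne u\in W^{1,p}(\R^N)}\frac{Q_0[u]-\alpha\int W|u|^p\dx}{\|u\|_p^p}.
\]
We always assume that $V$ is \emph{critical}: $Q_0\ge0$, but no inequality $Q_0[u]\ge\int U|u|^p\dx$ holds with a continuous $U>0$. Then $-\Delta_p\phi+V\phi^{p-1}=0$ has exactly one positive solution in $\R^N$ with $\phi(0)=1$, the Agmon ground state \cite{pt}. The function $\lambda$ is concave, and $-\alpha\|W\|_\infty\le\lambda(\alpha)$, $\lambda(0)=0$. We are interested in $\lambda(\alpha)$ as $\alpha\to0_+$ when
\[
\omega:=\int_{\R^N}W\phi^p\dx\ \ge0 .
\]

For $p=2$ the answer comes from resolvent expansions. We refer to Simon \cite{si} for $V=0$, $N\le2$, to Klaus and Simon \cite{ks} for short range $V$, and to \cite{sw} and its references for threshold analysis with inverse square tails. The nonlinear problem was first studied by Ekholm, Frank and Kova\v{r}\'{\i}k \cite{efk}, who treated $V=0$, $N\le p$, $\omega>0$ and asked what happens when $\omega=0$.

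The closest work to ours is that of Das, Kova\v{r}\'{\i}k and Pinchover \cite{dkp}, where $p<N$, $W\in C_c(\R^N)$ and $\omega>0$. For $N>p^2$ they show that $\lambda(\alpha)/\alpha\to-\omega/\|\phi\|_p^p$. For $V\in C_c(\R^N)$ they bound $|\lambda(\alpha)|$ above and below by multiples of $(\alpha\omega)^{p(p-1)/(N-p)}$ if $N<p^2$, and of $\alpha\omega/|\log\alpha|$ if $N=p^2$. They leave open the existence and value of the limits in these two cases, the removal of the support condition on $W$, and the case $\omega=0$.

We address all three questions. Our method is to reduce the problem, for an arbitrary critical $V$, to a capacity that does not involve $W$, and then to compute this capacity. Table \ref{table} shows the outcome for compactly supported $V$ and $W\not\equiv0$. In the table,
\[
s_N=|\mathbb S^{N-1}|,\qquad \nu=\frac{N-p}{p-1},\qquad A=\lim_{|x|\to\infty}|x|^{\max\{\nu,0\}}\phi(x),
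\]
and $\cK_\gamma$ is defined in \eqref{K}. The quantity $\Omega$ equals $\alpha\omega$ if $\omega>0$ and is given by \eqref{Omega} if $\omega=0$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|l|}
\hline
Dimension & Behavior as $\alpha\to0_+$\\ \hline\hline
$N<p$ & $\lambda\sim-\big(\Omega/(s_N\cK_0A^p)\big)^{p/(p-N)}$\\ \hline
$N=p$ & $\log|\lambda|\sim-N\big(s_NA^N/\Omega\big)^{1/(N-1)}$\\ \hline
$p<N<p^2$ & $\lambda\sim-\big(\Omega/(s_N\cK_\nu A^p)\big)^{p(p-1)/(N-p)}$\\ \hline
$N=p^2$ & $\lambda\sim-p\,\Omega/\big(s_NA^p|\log\Omega|\big)$\\ \hline
$N>p^2$ & $\lambda\sim-\Omega/\|\phi\|_p^p$\\ \hline
\end{tabular}
\smallskip
\caption{For $\omega>0$, the first two rows with $V=0$ are due to \cite{efk}, and the last row to \cite{dkp}.}\label{table}
\end{table}

\subsection{Main results}
We write $f\sim g$ if $f/g\to1$, and $\jap x=(1+|x|^2)^{1/2}$. For two vectors, or two real numbers, $a$ and $b$ put
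\[
\cR(a,b)=|a+b|^p-|a|^p-p|a|^{p-2}a\cdot b\ \ge0 .
\]
If $\gamma\in\R$ and $\sigma:=p\gamma+p-N$ lies in $(0,p)$, let
\begin{equation}\label{K}
\cK_\gamma=\inf_w\int_0^\infty\Big[\cR\Big(-\frac{\gamma w}{r},w'\Big)+w^p\Big]r^{p-\sigma-1}\dr .
\end{equation}
The infimum is taken over all $0\le w\in W^{1,p}(0,\infty)$ with bounded support and $w=1$ near $0$. We shall see that $\cK_\gamma>0$. Note that $\gamma=\nu$ gives $\sigma=\nu$, and that $\nu<p$ if and only if $N<p^2$.

\begin{thm}\label{thm-main}
Let $p<N$, and suppose that $|V(x)|\le C\jap x^{-p}$ and $\int|V|\jap x^{p-N}\dx<\infty$. Then
\[
\lim_{|x|\to\infty}|x|^\nu\phi(x)=A=\frac1\nu\Big(-\frac1{s_N}\int_{\R^N}V\phi^{p-1}\dx\Big)^{\frac1{p-1}}>0 .
\]
Let $W\phi^p\in L^1(\R^N)$ and $\omega>0$.
\begin{enumerate}
\item If $N<p^2$ and $W_+\in L^{N/(p-\nu)}(\R^N)$, then
\[
\lim_{\alpha\to0_+}\alpha^{-\frac{p(p-1)}{N-p}}\lambda(\alpha)=-\Big(\frac{\omega}{s_N\cK_\nu A^p}\Big)^{\frac{p(p-1)}{N-p}} .
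\]
\item If $N=p^2$ and $W_+(x)=o(1/\log|x|)$ at infinity, then
\[
\lim_{\alpha\to0_+}\frac{|\log\alpha|}{\alpha}\,\lambda(\alpha)=-\frac{p\,\omega}{s_NA^p}.
\]
\item If $N>p^2$ and $W_+(x)\to0$ at infinity, then $\lambda(\alpha)/\alpha\to-\omega/\|\phi\|_p^p$.
\end{enumerate}
\end{thm}

The next two theorems need no decay of $V$. For $t,\rho>0$ define
\begin{align*}
E(t)&=\inf\Big\{Q_0[u]+t\|u\|_p^p:\ \int_{B_1}|u|^p\dx=\int_{B_1}\phi^p\dx\Big\},\\
\beta_\rho(t)&=\sup\Big\{\frac{\int W|u|^p\dx}{Q_0[u]+t\|u\|_p^p}:\ u\ne0,\ u=0\text{ on }B_\rho\Big\},
\end{align*}
where $u\in W^{1,p}(\R^N)$ and $B_\rho=\{|x|<\rho\}$. The function $E$ is positive, increasing and concave, and $E(0_+)=0$ by criticality.

\begin{thm}\label{thm-pos}
Let $W\phi^p\in L^1(\R^N)$ and $\omega>0$, and fix $\rho>0$. Then $t:=-\lambda(\alpha)$ is positive for $\alpha>0$, and
\[
\frac1\alpha\sim\max\Big\{\frac{\omega}{E(t)},\ \beta_\rho(t)\Big\}\qquad\alpha\to0_+ .
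\]
Consequently, $E(|\lambda(\alpha)|)\sim\alpha\omega$ if and only if
\begin{equation}\label{cond}
\limsup_{t\to0_+}E(t)\beta_\rho(t)\le\omega .
\end{equation}
\end{thm}

It follows that \eqref{cond} does not depend on $\rho$, and that it holds whenever $W$ has compact support.

For the case $\omega=0$ put $\ba=\nabla\phi/\phi$ and
\[
\Lambda(h)=p\int W\phi^ph\dx,\qquad J[h]=\int\phi^p\,\cR(\ba,\nabla h)\dx .
\]
Let $\cH=\{h\in W^{1,p}_\loc(\R^N):J[h]<\infty\}$. Let $q_a(b)=\lim_{s\to0}s^{-2}\cR(a,sb)$, so that
\[
q_a(b)=\tfrac p2|a|^{p-4}\big(|a|^2|b|^2+(p-2)(a\cdot b)^2\big)\qquad(a\ne0).
\]
For $b\neq0$, $q_0(b)$ equals $0$, $|b|^2$ or $\infty$ according as $p>2$, $p=2$ or $p<2$. We set
\begin{equation}\label{Omega}
\Omega(\alpha)=\sup_{h\in\cH}\big\{\alpha\Lambda(h)-J[h]\big\},\qquad
\omega_2=\sup_{h\in\cH}\Big\{\Lambda(h)-\int\phi^pq_\ba(\nabla h)\dx\Big\}.
\end{equation}

\begin{thm}\label{thm-zero}
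Let $W\not\equiv0$ have compact support and let $\omega=0$. Then $\lambda(\alpha)<0$ for $\alpha>0$, and
\[
E(|\lambda(\alpha)|)\sim\Omega(\alpha)\qquad\alpha\to0_+ .
\]
Moreover, with $p'=p/(p-1)$:
\begin{enumerate}
\item $c\,\alpha^{\max\{2,p'\}}\le\Omega(\alpha)\le C\alpha^{\min\{2,p'\}}$ for small $\alpha$.
\item $\alpha^{-2}\Omega(\alpha)\to\omega_2\in[0,\infty]$.
\item $0<\omega_2<\infty$ in each of the following cases: $p=2$; $p<2$ and $W\nabla\phi\not\equiv0$; $p>2$ and $|\nabla\phi|^{2-p}$ is integrable over a bounded Lipschitz domain containing ${\rm supp}\,W$.
\end{enumerate}
\end{thm}

It remains to compute $E$. We do this for Fuchsian potentials which behave weakly like a Hardy potential at infinity:
\begin{equation}\label{H}
\begin{gathered}
|V(x)|\le C\jap x^{-p},\qquad R^pV(Rx)\to\mu|x|^{-p}\ \text{ in }\mathcal D'(\R^N\setminus\{0\})\text{ as }R\to\infty,\\
\text{where }\ \mu>-|(N-p)/p|^p .
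\end{gathered}
\end{equation}
Let $\gamma$ be the unique root of $|\gamma|^{p-2}\gamma\,((p-1)\gamma-N+p)=\mu$ with $\gamma>(N-p)/p$. Put $\sigma=p\gamma+p-N>0$ and $M(R)=\int_{B_R}\phi^p\dx$.

\begin{thm}\label{thm-E}
For every critical $V$ we have $E(t)/t\to\|\phi\|_p^p\in(0,\infty]$ as $t\to0_+$. If \eqref{H} holds, then
\[
E(t)\sim\Theta\,t\,M(t^{-1/p}),\qquad
\Theta=\begin{cases}(p-\sigma)\cK_\gamma>0&\text{if }\sigma<p,\\ 1&\text{if }\sigma\ge p,\end{cases}
\]
and \eqref{cond} is satisfied whenever $\omega>0$ and $W_+(x)M(|x|)\to0$ at infinity.
\end{thm}

Theorems \ref{thm-pos}, \ref{thm-zero} and \ref{thm-E} are proved in Sections \ref{sec-pos}, \ref{sec-zero} and \ref{sec-E}. Theorem \ref{thm-main} and Table \ref{table} are deduced in Section \ref{sec-short}.

\begin{rems}\
\begin{enumerate}
\item Under \eqref{H} and \eqref{cond} all regimes are described by one formula,
\[
\Theta\,|\lambda(\alpha)|\int_{|x|<|\lambda(\alpha)|^{-1/p}}\phi^p\dx\ \sim\ \alpha\int_{\R^N}W\phi^p\dx .
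\]
\item Theorem \ref{thm-main} allows every $V\in L^1(\R^N)$ with $|V|\le C\jap x^{-p}$. For $p=2$ and $N=3$ we have $\cK_\nu=1$, and we recover the linear result $\sqrt{-\lambda}\sim4\pi\alpha\omega/(\int V\phi\dx)^2$, cf.~\cite{ks}.
\item The condition $W\phi^p\in L^1$ alone is not sufficient in any of the three cases of Theorem \ref{thm-main}; see Example \ref{ex-bumps}. In particular, the lower bound in \cite[Proposition A.1]{dkp} requires an additional hypothesis on $W$ when $N<p^2$.
\item If $V=0$, $N\le p$ and $\omega=0$, then $\Omega(\alpha)=\Omega(1)\alpha^{p'}$ by homogeneity. Thus Table \ref{table} answers the question of \cite{efk} for $N\geq2$ and bounded $W$ with compact support. In general $\Omega$ cannot be replaced by a universal power of $\alpha$; see Example \ref{ex-exp}.
\item We do not evaluate $E$ for the critical Hardy tail $\mu=-|(N-p)/p|^p$, $p\ne N$, although Theorems \ref{thm-pos} and \ref{thm-zero} apply to it. For $N=p$ we obtain $\log|\lambda|$ only, as in \cite{efk}. We do not know a closed form of $\cK_\gamma$ for $p\neq2$.
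\item The use of locally uniform convergence of minimizers is taken from \cite{efk,dkp}. The linearized form $q_\ba$ appears in \cite{ptt,ta}. The partition in Section \ref{sec-pos} is a variant of the IMS localization formula, applied to the values of $u/\phi$ instead of the space variable.
\end{enumerate}
\end{rems}

\subsection{Preliminaries and notation}
We put $P=\max\{2,p\}$, and write $f\asymp g$ if $cg\le f\le Cg$. We denote by $W^{1,p}_c$ the compactly supported functions in $W^{1,p}(\R^N)$. We use two known facts.

\smallskip
\noindent(F1) The ground state $\phi$ is the $L^p_\loc$ limit of nonnegative $u_k\in C_c^\infty$ with $Q_0[u_k]\to0$. It has minimal growth at infinity: a positive supersolution outside a ball which dominates $\phi$ on the boundary of the ball dominates it everywhere outside \cite{pt,pp}.

\smallskip
\noindent(F2) Nonnegative solutions of $-\Delta_pu+Uu^{p-1}=0$ satisfy the Harnack inequality and interior $C^{1,\theta}$ estimates, with constants depending on $U$ only through local bounds for $|U|$ \cite{se,to}. Hence, on a domain, positive solutions which equal $1$ at a fixed point and have locally uniformly bounded potentials are precompact in $C^1_\loc$, and their limits are positive.

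\smallskip
Testing the equation for $\phi$ with $\phi v^p$ gives Picone's identity \cite{ah,pt}
\[
Q_0[\phi v]=D[v]:=\int\phi^p\,\cR(v\ba,\nabla v)\dx,\qquad0\le v\in W^{1,p}_c .
\]
The integrand is nonnegative and vanishes where $\nabla v=0$. We write $D_t[v]=D[v]+t\int\phi^pv^p\dx$. By the definition of $E$,
\begin{equation}\label{cap}
D_t[v]\ge E(t)\inf_{B_1}v^p .
\end{equation}
The function $\cR$ is homogeneous of degree $p$ and convex in $b$. As is well known (see \cite{ptt}),
\begin{equation}\label{R0}
\cR(a,b)\asymp|b|^2(|a|+|b|)^{p-2}.
\end{equation}

\begin{lem}\label{lem-R}
Let $\eps,K>0$.
\begin{enumerate}
\item[(a)] There are $1<m\le m'$ with $s^m\cR(a,b)\le\cR(a,sb)\le s^{m'}\cR(a,b)$ for $s\ge1$.
\item[(b)] $\cR(a,sb)\le(1+\eps+C_\eps|s-1|^P)\,\cR(a,b)$ for all $s\in\R$.
\item[(c)] $|b|\le\delta+C_K\delta^{1-P}\cR(a,b)$ for $|a|\le K$ and $0<\delta\le1$.
\item[(d)] $\big|\cR(a,b)-|b|^p\big|\le\eps|b|^p+C_\eps|a|^p$.
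\item[(e)] If $|a|,|\tilde a|\le K$ and $|a-\tilde a|$ is small enough, then $|\cR(a,b)-\cR(\tilde a,b)|\le\eps(1+\cR(\tilde a,b))$ for all $b$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $b\cdot\nabla_b\cR(a,b)=\cR(a,b)+\cR(a+b,-b)$, and the last two terms are comparable by \eqref{R0}. Integration along rays gives (a). For $s$ near $1$, (b) follows from (a). For the other $s$ it follows from the bound $\cR(a,sb)\le C\max\{s^2,|s|^p\}\cR(a,b)$, a consequence of \eqref{R0}. For (c), note that $\cR(a,b)\ge c|b|^p$ if $p\ge2$, and $\cR(a,b)\ge c_K\min\{|b|^2,|b|^p\}$ if $p<2$. Young's inequality gives (d). Finally, (e) follows from (d) for large $|b|$ and from uniform continuity for bounded $b$.
\end{proof}

We shall restrict our variational problems to $W_0^{1,p}(B_R)$. The restricted values converge to the original ones as $R\to\infty$. By Rellich's theorem and (F2), the restricted problems we use have positive optimizers, which we normalize by $u(0)=1$ and extend by zero. By (F2) and the uniqueness of $\phi$,
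\begin{equation}\label{conv}
\begin{gathered}
\text{if }u_n>0\text{ solves }-\Delta_pu+(V+U_n)u^{p-1}=0\text{ in }B_{R_n},\ \ u_n(0)=1,\\
R_n\to\infty\text{ and }\|U_n\|_\infty\to0,\text{ then }u_n/\phi\to1\text{ locally uniformly.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem-w}
For small $t>0$ there are $w_t\in W^{1,p}_c$ with $0\le w_t\le1$ such that, as $t\to0_+$, $D_t[w_t]\sim E(t)$ and $w_t=1$ on a ball $B_{r(t)}$ with $r(t)\to\infty$.
\end{lem}

\begin{proof}
Choose $R\ge1/t$ so that the infimum defining $E(t)$, restricted to $B_R$, is at most $(1+t)E(t)$. A multiple $\phi v_t$ of its optimizer satisfies \eqref{conv}, with $\|U\|_\infty\le t+CE(t)$. Hence $D_t[v_t]\le(1+o(1))E(t)$, and $v_t\ge1-\eps(t)$ on $B_{r(t)}$ for suitable $\eps(t)\to0$ and $r(t)\to\infty$. Take $w_t=\min\{1,v_t/(1-\eps(t))\}$ and use \eqref{cap}.
\end{proof}

\section{\bf The case $\omega>0$}\label{sec-pos}

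The following lemma separates the region where $v$ is bounded from the region where it is large, at the price of a multiplicative error only.

\begin{lem}\label{lem-ims}
For every $\eps>0$ there is $K$ with the following property. For each $0\le v\in W^{1,p}_c$ there are $0\le v_1,v_2\in W^{1,p}_c$ such that $v_1^p+v_2^p=v^p$, $v_1\le K$, $v_2=0$ on $\{v\le2\}$, and
\[
D_t[v_1]+D_t[v_2]\le(1+2\eps)D_t[v]\qquad\text{for all }t\ge0 .
\]
\end{lem}

\begin{proof}
Fix Lipschitz functions $\chi_1,\chi_2\ge0$ on $\R$ with $\chi_1^P+\chi_2^P=1$, $\chi_1=1$ on $(-\infty,1]$, and $\chi_1=0$ near $+\infty$. After a dilation we may assume that $|\chi_i'|\le\delta$, with $\delta$ as small as we wish. Put $v_i=v\,\chi_i(\log v)^{P/p}$. Where $v_i>0$ we have $\nabla v_i=\chi_i^{P/p}s_i\nabla v$ with $s_i=1+P\chi_i'/(p\chi_i)$. Lemma \ref{lem-R}(b) gives
\[
\cR(v_i\ba,\nabla v_i)=\chi_i^P\,\cR(v\ba,s_i\nabla v)\le\big((1+\eps)\chi_i^P+C_\eps(P\delta/p)^P\big)\cR(v\ba,\nabla v).
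\]
The left side vanishes a.e.\ where $v_i=0$. Sum over $i$ and take $\delta$ small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-pos}]
Let $\beta(t)$ be defined as $\beta_\rho(t)$, but without the constraint on $B_\rho$, and put $b(t)=\max\{\omega/E(t),\beta_\rho(t)\}$. We claim that $\beta(t)\sim b(t)$ as $t\to0_+$.

Clearly $\beta\ge\beta_\rho$. The test function $\phi w_t$ and dominated convergence give $\beta(t)\ge(1-o(1))\,\omega/E(t)$. In particular $\beta(t)\to\infty$.

For the converse, choose $R\ge1/t$ so that the supremum $\tilde\beta$ restricted to $B_R$ is at least $(1-t)\beta(t)$. Its optimizer $\phi v$ satisfies \eqref{conv} with $U=t-W/\tilde\beta$, so $v\to1$ locally uniformly. Fix $\eps$ and apply Lemma \ref{lem-ims}. Then $v_1\le K$ and $v_1\to1$ locally uniformly. Hence $\int W\phi^pv_1^p\dx\to\omega$, while $D_t[v_1]\ge(1-o(1))E(t)$ by \eqref{cap}. Moreover $v_2=0$ on $B_\rho$ for small $t$. Therefore
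\begin{align*}
\tilde\beta\,D_t[v]=\int W\phi^p(v_1^p+v_2^p)\dx&\le(1+o(1))\frac{\omega}{E(t)}D_t[v_1]+\beta_\rho(t)D_t[v_2]\\
&\le(1+o(1))(1+2\eps)\,b(t)\,D_t[v].
\end{align*}
This proves the claim.

By definition, $\lambda(\alpha)\ge-t$ if and only if $\alpha\beta(t)\le1$. Since $\beta(0_+)=\infty$, we get $\lambda(\alpha)<0$ for all $\alpha>0$. The function $\beta$ is continuous, because $\beta(t)\le\beta(t')\le(t/t')\beta(t)$ for $t'<t$. Hence $\alpha\beta(|\lambda(\alpha)|)=1$, which gives the first assertion. The second follows because $|\lambda|$ is continuous and tends to $0$, so that it takes all small positive values.
\end{proof}

\section{\bf The case $\omega=0$}\label{sec-zero}

In this section $W$ is as in Theorem \ref{thm-zero}, and $B$ is a ball containing $B_1$ and ${\rm supp}\,W$. The functionals $\Lambda$ and $J$ do not change when a constant is added to $h$. By \eqref{R0}, $\cH$ is a vector space. The function $\Omega$ is nondecreasing. Replacing $h$ by $s^{1/(m-1)}h$ in \eqref{Omega} and using Lemma \ref{lem-R}(a), we get
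\begin{equation}\label{doubling}
\Omega(s\alpha)\le s^{m/(m-1)}\,\Omega(\alpha),\qquad s\ge1 .
\end{equation}
Our first step is a truncation argument of De Giorgi--Stampacchia type.

\begin{lem}\label{lem-trunc}
For small $\alpha$, the supremum defining $\Omega(\alpha)$ may be restricted to functions with $\|h\|_\infty\le C\alpha^{1/(P-1)}$.
\end{lem}

\begin{proof}
Let $h\in\cH$. We may assume that $0$ is a median of $h$ on $B$. For $k\ge0$ put
\[
h_k=(h-k)_+,\qquad A_k=B\cap\{h>k\},\qquad I(k)=\int_Bh_k\dx .
\]
Since $|A_k|\le|B|/2$, the H\"older and Sobolev--Poincar\'e inequalities give
\[
I(k)\le C|A_k|^{1/N}\int_B|\nabla h_k|\dx .
\]
Call $k$ \emph{good} if $\alpha\Lambda(h_k)\le J[h_k]$. If $k$ is not good, then $I(k)>0$ and $J[h_k]\le C\alpha I(k)$. In that case Lemma \ref{lem-R}(c) yields
\[
I(k)\le C\delta|A_k|^{1+1/N}+C\delta^{1-P}\alpha\,I(k).
\]
Take $\delta=K\alpha^{1/(P-1)}$, with $K$ so large that the last term is at most $I(k)/2$. Then $I(k)\le C\delta|A_k|^{1+1/N}$.

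Suppose that no $k\in[0,k_0]$ is good. Then $I(0)\le C\delta$. Since $I'(k)=-|A_k|$ a.e., the positive function $(I/\delta)^{1/(N+1)}$ has derivative at most $-c/\delta$ on $[0,k_0]$. Hence $k_0\le C\delta$, and so a good level $k\le C\delta$ exists.

In the same way there is $0\le l\le C\delta$ such that $h^l=\min\{h+l,0\}$ satisfies $\alpha\Lambda(h^l)\le J[h^l]$. Let $\tilde h=\max\{-l,\min\{h,k\}\}$. Then $h=\tilde h+h_k+h^l$, and at almost every point at most one of the three gradients is nonzero. Thus $\alpha\Lambda(h)-J[h]\le\alpha\Lambda(\tilde h)-J[\tilde h]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-zero}]
Lemma \ref{lem-trunc} gives the upper bound in (1). For the lower bound, fix $h\in C_c^\infty$ with $\Lambda(h)>0$, note that $J[sh]\le Cs^{\min\{2,p\}}$ for $0<s\le1$, and optimize in $s$. In what follows $\eps\in(0,1)$ is fixed and $\alpha\to0_+$.

\smallskip
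\emph{Lower bound on $\lambda$.} Assume for the moment that $\lambda(\alpha)<0$; this is shown independently in the next step. Choose $R\ge1/\alpha$ so that the lowest Dirichlet eigenvalue $-t$ in $B_R$ satisfies $(1-\alpha)|\lambda(\alpha)|\le t\le|\lambda(\alpha)|$. By concavity, $E(t)\sim E(|\lambda(\alpha)|)$. Let $\phi v$ be the eigenfunction. By \eqref{conv} there is $\eta=\eta(\alpha)\to0_+$ with $|v-1|\le\eta$ on $B$. Put
\[
w=\min\{v,1-\eta\},\qquad g=\max\{1-\eta,\min\{v,1+\eta\}\},\qquad h=(g^p-1)/p .
\]
On $\{|v-1|<\eta\}$ we have, by Lemma \ref{lem-R}(a),
\[
\cR(v\ba,\nabla v)=v^p\,\cR(\ba,v^{-p}\nabla h)\ge(1-\eps)\cR(\ba,\nabla h).
\]
Elsewhere $\nabla h=0$ a.e. Since $\omega=0$ and $g=v$ on $B$, it follows from \eqref{cap} that
\[
\alpha\Lambda(h)=\alpha\int W\phi^pv^p\dx=D_t[v]\ge D_t[w]+(1-\eps)J[h]\ge(1-\eta)^pE(t)+(1-\eps)J[h].
\]
Thus $(1-\eta)^pE(t)\le\Omega(\alpha/(1-\eps))$. By \eqref{doubling}, $\limsup E(|\lambda(\alpha)|)/\Omega(\alpha)\le1$.

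\smallskip
\emph{Upper bound on $\lambda$.} By Lemma \ref{lem-trunc} there is $h=h_\alpha$ with $\|h\|_\infty\to0$ and
\[
\alpha\Lambda(h)-(1-\eps)^{-1}J[h]\ge\Omega((1-\eps)\alpha).
\]
Let $g=(1+ph)^{1/p}$. As above, $\cR(g\ba,\nabla g)\le(1-\eps)^{-1}\cR(\ba,\nabla h)$ for small $\alpha$. Let $t$ be so small that $w_t=1$ on $B$, and put $v=\min\{g,\|g\|_\infty w_t\}\in W^{1,p}_c$. Then $v=g$ on $B$, so $\int W\phi^pv^p\dx=\Lambda(h)$. Also
\[
D_t[v]\le(1-\eps)^{-1}J[h]+\|g\|_\infty^pD_t[w_t].
\]
Hence
\[
D_t[v]-\alpha\int W\phi^pv^p\dx\le\|g\|_\infty^pD_t[w_t]-\Omega((1-\eps)\alpha).
\]
For fixed small $\alpha$ the right side is negative when $t$ is small. So $\lambda(\alpha)<0$ for small $\alpha$, and by concavity for all $\alpha>0$. For $t=|\lambda(\alpha)|$ the left side is nonnegative. Together with \eqref{doubling} this gives $\liminf E(|\lambda(\alpha)|)/\Omega(\alpha)\ge1$.

\smallskip
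\emph{Proof of (2).} For $\alpha\le1$ put $\cR_\alpha(b)=\alpha^{-2}\cR(\ba,\alpha b)$, so that
\[
\alpha^{-2}\Omega(\alpha)=\sup_{h\in\cH}\Big\{\Lambda(h)-\int\phi^p\cR_\alpha(\nabla h)\dx\Big\}.
\]
By \eqref{R0},
\begin{equation}\label{sandwich}
c\,q_\ba\le\cR_\alpha\le C\cR_1\quad(p\ge2),\qquad c\,\cR_1\le\cR_\alpha\le Cq_\ba\quad(p<2).
\end{equation}
Dominated convergence gives $\liminf\alpha^{-2}\Omega(\alpha)\ge\omega_2$.

Denote by $*$ the Legendre transform in $b$. Then $\cR_\alpha^*\to q_\ba^*$ pointwise. Indeed, where $\ba\ne0$ the functions $\cR_\alpha$ converge locally uniformly and are uniformly superlinear. Where $\ba=0$ we have $\cR_\alpha^*(Y)=c\,\alpha^{p'-2}|Y|^{p'}$.

Let $p\ge2$. We may assume that $\omega_2<\infty$. Then $\Lambda(h)^2\le4\omega_2\int\phi^pq_\ba(\nabla h)\dx$ on $\cH$. The Riesz representation theorem provides a vector field $Y$ with
\[
\Lambda(h)=\int\phi^p\,Y\cdot\nabla h\dx\quad(h\in\cH),\qquad\int\phi^pq_\ba^*(Y)\dx\le\omega_2 .
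\]
Hence $\alpha^{-2}\Omega(\alpha)\le\int\phi^p\cR_\alpha^*(Y)\dx$. By \eqref{sandwich}, $\cR_\alpha^*\le Cq_\ba^*$, and dominated convergence gives $\limsup\alpha^{-2}\Omega(\alpha)\le\omega_2$.

Let $p<2$. By Lemma \ref{lem-trunc} there are uniformly bounded $h_\alpha$ which attain the last supremum up to $o(1)$. By \eqref{sandwich}, $J[h_\alpha]\le C$. Along a sequence realizing the upper limit we may therefore assume that $h_\alpha\rightharpoonup h\in\cH$ in $W^{1,p}_\loc$. If $Y$ is a bounded vector field with compact support, then $\cR_\alpha^*(Y)$ is uniformly bounded by \eqref{sandwich}. Since $\cR_\alpha(b)\ge Y\cdot b-\cR^*_\alpha(Y)$, we obtain
\[
\liminf\int\phi^p\cR_\alpha(\nabla h_\alpha)\dx\ge\int\phi^p\big(Y\cdot\nabla h-q_\ba^*(Y)\big)\dx .
\]
The supremum of the right side over $Y$ is $\int\phi^pq_\ba(\nabla h)\dx$. As $\Lambda(h_\alpha)\to\Lambda(h)$, we again get $\limsup\alpha^{-2}\Omega(\alpha)\le\omega_2$.

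\smallskip
\emph{Proof of (3).} By (1) and (2), $\omega_2<\infty$ for $p\le2$ and $\omega_2>0$ for $p\ge2$. If $p<2$ and $W\nabla\phi\not\equiv0$, there is $h\in C_c^\infty(\{\nabla\phi\ne0\})$ with $\Lambda(h)>0$. A small multiple of $h$ shows that $\omega_2>0$. If $p>2$ and $O$ is the given domain, the Poincar\'e and Cauchy--Schwarz inequalities yield
\[
\Lambda(h)^2\le C\Big(\int_O|\nabla h|\dx\Big)^2\le C\int_O|\nabla\phi|^{2-p}\dx\int\phi^pq_\ba(\nabla h)\dx .
\]
Hence $\omega_2<\infty$.
\end{proof}

\section{\bf The case of a Fuchsian potential}\label{sec-E}

In this section we assume \eqref{H}. Fix a unit vector $e$ and put
\[
\Phi(r)=\phi(re),\qquad\ell(r)=r^{N-p}\Phi(r)^p,\qquad\phi_R(y)=\phi(Ry)/\Phi(R).
\]
The function $\phi_R$ solves the equation with potential $R^pV(Ry)$, which is bounded by $C|y|^{-p}$. So (F2) gives
\begin{equation}\label{harn}
|\ba(x)|\le C\jap x^{-1},\qquad\phi(x)\asymp\Phi(r)\quad\text{for }r/2\le|x|\le2r,\ r\ge1 .
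\end{equation}

\subsection{\bf The ground state at infinity}

\begin{lem}\label{lem-coer}
There are $R_0\geq1$ and $c>0$ such that $Q_0[u]\ge c\int(|\nabla u|^p+|x|^{-p}|u|^p)\dx$ for all $u\in W^{1,p}(\R^N)$ vanishing on $B_{R_0}$.
\end{lem}

\begin{proof}
With $\mu|x|^{-p}$ in place of $V$, this follows from Hardy's inequality and the lower bound on $\mu$. On $O=\{1<|y|<2\}$ the functions $V_R=R^pV(Ry)-\mu|y|^{-p}$ tend to zero weak-$*$ in $L^\infty$. The set $\{|u|^p:\|u\|_{W^{1,p}(O)}\le1\}$ is precompact in $L^1(O)$. Hence $|\int_OV_R|u|^p\dy|\le o(1)\|u\|^p_{W^{1,p}(O)}$ as $R\to\infty$, uniformly in $u$. Rescale and sum over dyadic annuli.
\end{proof}

The next proof uses the dilation method of \cite{fp}, the comparison argument of \cite{ds}, and a blow-up argument in the spirit of \cite{kv}.

\begin{prop}\label{prop-blow}
As $R\to\infty$, $\phi_R\to|y|^{-\gamma}$ in $C^1_\loc(\R^N\setminus\{0\})$.
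\end{prop}

\begin{proof}
By (F2) and \eqref{H}, the family $\phi_R$ is precompact, and every limit $\psi$ is a positive solution of
\begin{equation}\label{limeq}
-\Delta_p\psi+\mu|y|^{-p}\psi^{p-1}=0\quad\text{in }\R^N\setminus\{0\},\qquad\psi(e)=1 .
\end{equation}
Let $R\ge R_0$, and let $\zeta$ be a cut-off function equal to $0$ on $B_R$ and to $1$ outside $B_{2R}$, with $|\nabla\zeta|\le C/R$. For small $t$, \eqref{harn} gives $D[\zeta w_t]\le D[w_t]+C\ell(R)$. Applying Lemma \ref{lem-coer} and letting $t\to0$, we get $\int_{|y|>2}|y|^{-p}\phi_R^p\dy\le C$. Consequently
\begin{equation}\label{tail}
\int_{|y|>1}|y|^{-p}\psi^p\dy<\infty,\qquad|\nabla\psi|\le C\psi/|y| .
\end{equation}
The function $\Gamma=|y|^{-\gamma}$ also satisfies \eqref{limeq} and, since $\sigma>0$, \eqref{tail}.

\smallskip
\emph{Comparison.} Let $\psi_1,\psi_2$ be positive solutions in $|y|\ge r$ which satisfy \eqref{tail} there, with $\psi_1\le\psi_2$ on $|y|=r$. We claim that $\psi_1\le\psi_2$ for $|y|>r$. Let $a_i=\nabla\log\psi_i$, and let $\zeta$ now be equal to $1$ on $B_L$ and to $0$ outside $B_{2L}$. Test the equation for $\psi_i$ in $|y|>r$ with $\zeta(\psi_1^p-\psi_2^p)_+\psi_i^{1-p}$, and subtract. This gives
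\[
\int_{\{|y|>r,\ \psi_1>\psi_2\}}\!\!\zeta\big[\psi_1^p\cR(a_2,a_1-a_2)+\psi_2^p\cR(a_1,a_2-a_1)\big]\dy\le C\int_{L<|y|<2L}|y|^{-p}\psi_1^p\dy .
\]
The right side tends to $0$ as $L\to\infty$. So $(\log(\psi_1/\psi_2))_+$ is constant in $|y|>r$, and therefore zero.

\smallskip
\emph{Conclusion.} Let $z_+(r)$ and $z_-(r)$ be the maximum and the minimum of $\psi/\Gamma$ on $|y|=r$. By comparison, $z_+$ is nonincreasing and $z_-$ is nondecreasing. By Harnack's inequality $z_+\le Cz_-$. Thus $Z_\pm=z_\pm(0_+)$ are finite and positive, and $Z_-\le\psi/\Gamma\le Z_+$.

Along a sequence $r\to0$, the functions $r^\gamma\psi(ry)$ converge to a solution $\psi_0$. On every sphere, $\psi_0/\Gamma$ has maximum $Z_+$ and minimum $Z_-$. In particular, $d=Z_+\Gamma-\psi_0$ is nonnegative and has a zero. If $\gamma\ne0$, then at any zero of $d$ the two solutions have the same nonzero gradient. Near such a point $d$ solves a linear uniformly elliptic equation with bounded coefficients, so it vanishes in a neighborhood by the linear Harnack inequality. Hence $d\equiv0$. If $\gamma=0$, then $\mu=0$, and $d\equiv0$ by the strong maximum principle for $p$-harmonic functions. In both cases $Z_+=Z_-$, and so $\psi=\Gamma$.
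\end{proof}

Proposition \ref{prop-blow} shows that $\phi(x)\sim\Phi(|x|)$ and $r\ell'(r)/\ell(r)\to-\sigma$ at infinity. Hence, for every $\delta>0$,
\begin{equation}\label{potter}
c_\delta(R/r)^{\sigma-\delta}\le\ell(r)/\ell(R)\le C_\delta(R/r)^{\sigma+\delta},\qquad1\le r\le R .
\end{equation}
Since $M'(r)\sim s_Nr^{p-1}\ell(r)$, we have $\phi\in L^p$ if $\sigma>p$ and $\phi\notin L^p$ if $\sigma<p$. If $\phi\notin L^p$, l'H\^opital's rule gives
\begin{equation}\label{kar}
R^p\ell(R)/M(R)\to(p-\sigma)/s_N .
\end{equation}

In the next two subsections we assume that $\phi\notin L^p$, and we put $R=t^{-1/p}$. A cut-off function between $B_R$ and $B_{2R}$, together with \eqref{cap} and \eqref{harn}, shows that
\begin{equation}\label{crude}
E(t)\le tM(R)+C\ell(R).
\end{equation}
With $\ba_R=\nabla\log\phi_R$ and $\tilde v(y)=v(Ry)$, a change of variables gives
\begin{equation}\label{scale}
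D_t[v]=\ell(R)\int\phi_R^p\big[\cR(\tilde v\,\ba_R,\nabla\tilde v)+\tilde v^p\big]\dy .
\end{equation}

\subsection{\bf Lower bounds}
The main point is that $w_t$ remains close to $1$ on average up to the scale fixed by its energy. Let $F(r)$ be the mean of $w_t^p$ over $|x|=r$, and put $\eta=\sigma/(2P)$.

\begin{lem}\label{lem-chain}
For small $t$ and all $1\le r\le S$,
\[
1-F(r)\le C\,(r/S)^\eta\big(1+D[w_t]/\ell(S)\big).
\]
\end{lem}

\begin{proof}
Write $v=w_t$. Apply Lemma \ref{lem-R}(c) with $a=|x|\ba$, $b=|x|\nabla v/v$ and $\delta=(|x|/S)^\eta$, and multiply by $v^p\le1$. Since $F(1)=1$, we get
\begin{align*}
1-F(r)&\le C\int_{B_r\setminus B_1}|x|^{1-N}v^{p-1}|\nabla v|\dx\\
&\le C\int_{B_r\setminus B_1}\Big(\delta|x|^{-N}+\delta^{1-P}|x|^{p-N}\cR(v\ba,\nabla v)\Big)\dx .
\end{align*}
By \eqref{harn} and \eqref{potter}, $|x|^{p-N}\le C\phi^p(|x|/S)^{\sigma/2}/\ell(S)$. Finally, $\delta^{1-P}(|x|/S)^{\sigma/2}=\delta\le(r/S)^\eta$.
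\end{proof}

\begin{prop}\label{prop-low1}
If $\sigma<p$, then $\liminf E(t)/\ell(R)\ge s_N\cK_\gamma$, and this lower limit is positive.
\end{prop}

\begin{proof}
By \eqref{kar} and \eqref{crude}, $D[w_t]\le C\ell(R)$. Put $f(r)=F(Rr)^{1/p}$. Lemma \ref{lem-chain} with $S=R$ gives
\begin{equation}\label{near1}
f(r)^p\ge1-Cr^\eta,\qquad0<r\le1 .
\end{equation}
For a small fixed $\rho$ this implies $D_t[w_t]\ge c\,tM(\rho R)\ge c_\rho\,\ell(R)$, so the lower limit is positive.

Fix a small $\rho$ and a large $L$, and let $v(y)=w_t(Ry)$. We keep in \eqref{scale} only the annulus $\rho<|y|<2L$. There, by Proposition \ref{prop-blow} and Lemma \ref{lem-R}(e), we may replace $\phi_R$ by $|y|^{-\gamma}$ and $\ba_R$ by $-\gamma y/|y|^2$, at the cost of a factor $1-o(1)$.

Next we average over spheres. Note that $f(r)^p$ is the mean of $v^p$ over $|y|=r$. By H\"older's inequality, the mean of $|\nabla v-\gamma vy/|y|^2|^p$ is at least $|f'-\gamma f/r|^p$. The other two terms of $\cR$ are linear in $v^p$ and $\partial_r(v^p)$. Writing $\mathcal L[f]=\cR(-\gamma f/r,f')+f^p$, we obtain
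\[
D_t[w_t]\ge(1-o(1))\,s_N\,\ell(R)\int_\rho^{2L}\mathcal L[f]\,r^{p-\sigma-1}\dr .
\]

Let $\zeta(r)=\min\{1,(2-r/L)_+\}$. On $[L,2L]$, Lemma \ref{lem-R}(d) shows that for every $\eps\in(0,1)$
\begin{align*}
\mathcal L[\zeta f]&\le(1+\eps)|f'|^p+(1+C_\eps L^{-p})f^p,\\
\mathcal L[f]&\ge(1-\eps)|f'|^p+(1-C_\eps L^{-p})f^p .
\end{align*}
Hence $\mathcal L[\zeta f]\le(1+\eps_L)\mathcal L[f]$, where $\eps_L\to0$ as $L\to\infty$, independently of $f$. The function equal to $1$ on $(0,\rho)$ and to $\zeta f/f(\rho)$ on $(\rho,\infty)$ is admissible in \eqref{K}. By \eqref{near1},
\[
\cK_\gamma\le\frac{\rho^{p-\sigma}}{p-\sigma}+\frac{1+\eps_L}{1-C\rho^\eta}\int_\rho^{2L}\mathcal L[f]\,r^{p-\sigma-1}\dr .
\]
Let $t\to0$, then $L\to\infty$ and $\rho\to0$.
\end{proof}

\begin{prop}\label{prop-low2}
If $\sigma=p$, then $\liminf E(t)/(tM(R))\ge1$.
\end{prop}

\begin{proof}
Put $\tau=R^p\ell(R)/M(R)$, so that $\tau\to0$ by \eqref{kar}. Let $S=\tau^{2/p}R$ and $S_1=\tau^{3/p}R$. By \eqref{potter}, $\tau\ge c_\delta R^{-\delta}$ for every $\delta>0$, so $S_1\to\infty$. By \eqref{potter} and \eqref{crude},
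\[
\ell(S)\ge c\,(R/S)^{p/2}\ell(R)=c\,tM(R)\ge c'D[w_t].
\]
Lemma \ref{lem-chain} therefore gives $1-F(r)\le C\tau^{\eta/p}$ for $r\le S_1$. In view of \eqref{harn}, $D_t[w_t]\ge(1-o(1))\,tM(S_1)$. Finally, \eqref{potter} with $\delta=p/6$ yields
\[
M(R)-M(S_1)\le C\int_{S_1}^Rr^{p-1}\ell(r)\dr\le CR^p\ell(R)(R/S_1)^{p/6}=C\tau^{1/2}M(R).\qedhere
\]
\end{proof}

\subsection{\bf Upper bounds}

\begin{prop}\label{prop-up}
If $\sigma<p$, then $\limsup E(t)/\ell(R)\le s_N\cK_\gamma$. If $\sigma=p$, then $\limsup E(t)/(tM(R))\le1$.
\end{prop}

\begin{proof}
The second claim follows from \eqref{kar} and \eqref{crude}. For the first, let $w$ be admissible in \eqref{K}, with $w=1$ on $(0,\rho]$. Insert $v(x)=w(|x|/R)$ into \eqref{cap} and \eqref{scale}. By \eqref{kar} and Proposition \ref{prop-blow}, the ball $|y|<\rho$ contributes
\[
\frac{M(\rho R)}{R^p\ell(R)}\to\frac{s_N\rho^{p-\sigma}}{p-\sigma}
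\]
to the integral. On the rest of the support, which is a compact annulus, we pass to the limit by Proposition \ref{prop-blow} and Lemma \ref{lem-R}(e). The total limit is $s_N$ times the integral in \eqref{K}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-E}]
For any critical $V$, Lemma \ref{lem-w} gives $E(t)\ge(1-o(1))\,tM(r(t))$. On the other hand, $E(t)\le D[w_s]+t\|\phi\|_p^p$ for all small $s$, and $D[w_s]\to0$ as $s\to0$. This proves the first assertion, and also the second when $\phi\in L^p$. If $\phi\notin L^p$, the second assertion follows from Propositions \ref{prop-low1}--\ref{prop-up} and \eqref{kar}. These propositions also show that $\cK_\gamma>0$. (Every $\gamma$ with $0<\sigma<p$ occurs: take $\phi$ smooth and positive, equal to $|x|^{-\gamma}$ for large $|x|$, with $V=\Delta_p\phi/\phi^{p-1}$ bounded. This $V$ is critical, since cut-off functions at scale $R$ have energy $O(R^{-\sigma})$.)

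Now let $\rho\ge R_0$ be such that $W_+(x)M(|x|)\le\eps$ for $|x|>\rho$. By Lemma \ref{lem-coer},
\[
\beta_\rho(t)\le C\eps\,\sup_{r>\rho}\frac1{M(r)(r^{-p}+t)} .
\]
For $r\ge R=t^{-1/p}$ the fraction is at most $R^p/M(R)$. For $1\le r\le R$, \eqref{harn} and \eqref{potter} give
\[
M(R)\le M(r)+CR^p\ell(r)\le C(R/r)^pM(r),
\]
so the fraction is at most $CR^p/M(R)$. Thus $E(t)\beta_\rho(t)\le C\eps$ for small $t$, with $C$ independent of $\rho$. For $\eps$ small this is \eqref{cond}.
\end{proof}

\section{\bf The case of a short range potential}\label{sec-short}

\begin{proof}[\bf Proof of Theorem \ref{thm-main}]
The integral condition on $V$ implies that $R^pV(R\,\cdot)\to0$ in $L^1_\loc(\R^N\setminus\{0\})$. So \eqref{H} holds with $\mu=0$ and $\gamma=\sigma=\nu$. By Proposition \ref{prop-blow}, the flux satisfies
\[
G(r):=-\int_{B_r}V\phi^{p-1}\dx=-\int_{\partial B_r}|\nabla\phi|^{p-2}\partial_r\phi\,\mathrm dS\sim s_N\nu^{p-1}r^{N-p}\Phi(r)^{p-1}.
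\]
For large $r$ we thus have $G>0$ and $|G'|/G\le Cr^{p-N}\int_{\partial B_r}|V|\,\mathrm dS$, which is integrable at infinity. Hence $G$ has a finite positive limit, and the formula for $A$ follows.

Theorem \ref{thm-E} now gives
\begin{equation}\label{Eshort}
E(t)\sim\begin{cases}s_N\cK_\nu A^p\,t^{\nu/p}&\text{if }N<p^2,\\ p^{-1}s_NA^p\,t|\log t|&\text{if }N=p^2,\\ \|\phi\|_p^p\,t&\text{if }N>p^2.\end{cases}
\end{equation}
In cases (2) and (3), condition \eqref{cond} holds by Theorem \ref{thm-E}. In case (1) put $q=N/(p-\nu)>N/p$. For $u$ vanishing on $B_\rho$, the H\"older and Gagliardo--Nirenberg inequalities give
\[
\int W|u|^p\dx\le C\|W_+\|_{L^q(\R^N\setminus B_\rho)}\,t^{-\nu/p}\big(\|\nabla u\|_p^p+t\|u\|_p^p\big).
\]
By Lemma \ref{lem-coer}, \eqref{cond} holds for large $\rho$. In all three cases Theorem \ref{thm-pos} yields $E(|\lambda(\alpha)|)\sim\alpha\omega$, and it remains to invert \eqref{Eshort}.
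\end{proof}

Table \ref{table} follows from Theorems \ref{thm-pos} and \ref{thm-zero}, from \eqref{Eshort}, and from the next proposition.

\begin{prop}
Let $N\le p$ and let $V$ have compact support. Then $\phi(x)\to A\in(0,\infty)$ at infinity, and
\[
E(t)\sim s_N\cK_0A^p\,t^{(p-N)/p}\quad(N<p),\qquad E(t)\sim s_NA^N\big(|\log t|/N\big)^{1-N}\quad(N=p).
\]
\end{prop}

\begin{proof}
If $N<p$, then \eqref{H} holds with $\mu=\gamma=0$ and $\sigma=p-N$. The comparison step in the proof of Proposition \ref{prop-blow} applies to $\phi$ and to constants outside ${\rm supp}\,V$. So, for large $r$, the maximum of $\phi$ on $\partial B_r$ is nonincreasing and the minimum is nondecreasing. Their ratio tends to $1$. Hence $A$ exists, and Theorem \ref{thm-E} gives the claim.

Let $N=p$. By (F1), $\phi$ is bounded. The function $\phi(x/|x|^2)$ is therefore bounded and $N$-harmonic in a punctured ball, and it extends to a positive $N$-harmonic function of class $C^1$. Thus $\phi\to A>0$ and $|\ba|\le C|x|^{-2}$ at infinity. Put $R=t^{-1/N}$ and $L=\log R$. For $0\le v\le1$, Lemma \ref{lem-R}(d) gives
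\begin{equation}\label{conf}
\int_{|x|>L}\phi^N\big|\cR(v\ba,\nabla v)-|\nabla v|^N\big|\dx\le\eps\int_{|x|>L}\phi^N|\nabla v|^N\dx+C_\eps L^{-N}.
\end{equation}
Take $v=1$ on $B_L$, $v=0$ outside $B_{R/L}$, and $v$ affine in $\log|x|$ in between. This yields $E(t)\le(1+o(1))s_NA^NL^{1-N}$.

For the converse, let $f(r)$ be the mean of $w_t$ over $|x|=r$. By H\"older's inequality,
\begin{equation}\label{hold}
s_N|f(r_1)-f(r_2)|^N\le\Big(\log\frac{r_2}{r_1}\Big)^{N-1}\int_{r_1<|x|<r_2}|\nabla w_t|^N\dx .
\end{equation}
Since $N\ge2$, \eqref{R0} gives $\int|\nabla w_t|^N\dx\le CD[w_t]\le CL^{1-N}$. So $f(L)\to1$, by \eqref{hold} with $r_1=1$ and $r_2=L$. Since $t\int w_t^N\dx\to0$, there is $r\in(R,2R)$ with $f(r)\to0$. Now \eqref{hold} with $r_1=L$ and $r_2=r$, combined with \eqref{conf}, gives $E(t)\ge(1-o(1))s_NA^NL^{1-N}$.
\end{proof}

\appendix
\section{\bf Two examples}

\begin{exa}\label{ex-bumps}
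Let $V$ be as in Theorem \ref{thm-main}, and let $W$ be the indicator function of a disjoint union of balls $B(x_j,j)$, $j\ge1$. If $|x_j|\to\infty$ fast enough, then $W\phi^p\in L^1$ and $0<\omega<\|\phi\|_p^p$. Test functions supported in $B(x_j,j)$ show that $\lambda(\alpha)\le-\alpha$, and $W\le1$ gives the opposite inequality. Thus $\lambda(\alpha)=-\alpha$, and none of the three formulas of Theorem \ref{thm-main} holds.
\end{exa}

\begin{exa}\label{ex-exp}
Let $2<p<N$ and $k>1/(2-p')$; note that $k>1$. Choose $f\in C^1([0,\infty))$ with $f=r^N$ near $0$, $f=|r-1|^k$ near $1$, $f=1$ for large $r$, and $f>0$ for $r\ne0,1$. Put
\[
\phi(r)=c\int_r^\infty\big(s^{1-N}f(s)\big)^{1/(p-1)}\,\mathrm ds,
\]
with $c$ chosen so that $\phi(0)=1$. Then $V=\Delta_p\phi/\phi^{p-1}$ belongs to $C_c(\R^N)$. It is critical, because cut-off functions at scale $R$ have energy $O(R^{-\nu})$.

Define $W\in C_c(\R^N)$ by $W\phi^p=\operatorname{div}(g(|x|)x/|x|)$, where $g\in C_c^\infty((\frac12,2))$ and $g(1)\ne0$. Then $\omega=0$ and $\Lambda(h)=-p\int g\,\partial_rh\dx$. The integrand in the definition of $\Omega$ can be maximized pointwise in $\nabla h$, because the maximizing field is radial and hence a gradient. By \eqref{R0}, the Legendre transform of $\cR(a,\cdot)$ at $Y$ is comparable to $|Y|^2(|a|^{p-1}+|Y|)^{p'-2}$. Therefore
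\[
\Omega(\alpha)\asymp\alpha^2\int_{1/2}^{2}\big(|r-1|^k+\alpha\big)^{p'-2}\dr\asymp\alpha^{p'+1/k}.
\]
So every exponent in $(p',2)$ occurs in Theorem \ref{thm-zero}, already for $V,W\in C_c(\R^N)$.
\end{exa}

\begin{thebibliography}{99}
\bibitem{ah} W.~Allegretto and Y.~X.~Huang, A Picone's identity for the $p$-Laplacian and applications, \emph{Nonlinear Anal.} 32 (1998), 819--830.
\bibitem{dkp} U.~Das, H.~Kova\v{r}\'{\i}k and Y.~Pinchover, On the behavior of the ground state energy under weak perturbation of critical quasilinear operators in $\R^N$, arXiv:2508.01940.
\bibitem{ds} J.~I.~D\'{\i}az and J.~E.~Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, \emph{C. R. Acad. Sci. Paris S\'er. I} 305 (1987), 521--524.
\bibitem{efk} T.~Ekholm, R.~L.~Frank and H.~Kova\v{r}\'{\i}k, Weak perturbations of the $p$-Laplacian, \emph{Calc. Var. Partial Differential Equations} 53 (2015), 781--801.
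\bibitem{fp} M.~Fraas and Y.~Pinchover, Positive Liouville theorems and asymptotic behavior for $p$-Laplacian type elliptic equations with a Fuchsian potential, \emph{Confluentes Math.} 3 (2011), 291--323.
\bibitem{kv} S.~Kichenassamy and L.~V\'eron, Singular solutions of the $p$-Laplace equation, \emph{Math. Ann.} 275 (1986), 599--615.
\bibitem{ks} M.~Klaus and B.~Simon, Coupling constant thresholds in nonrelativistic quantum mechanics. I. Short-range two-body case, \emph{Ann. Physics} 130 (1980), 251--281.
\bibitem{pp} Y.~Pinchover and G.~Psaradakis, On positive solutions of the $(p,A)$-Laplacian with potential in Morrey space, \emph{Anal. PDE} 9 (2016), 1317--1358.
\bibitem{ptt} Y.~Pinchover, A.~Tertikas and K.~Tintarev, A Liouville-type theorem for the $p$-Laplacian with potential term, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 357--368.
\bibitem{pt} Y.~Pinchover and K.~Tintarev, Ground state alternative for $p$-Laplacian with potential term, \emph{Calc. Var. Partial Differential Equations} 28 (2007), 179--201.
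\bibitem{se} J.~Serrin, Local behavior of solutions of quasi-linear equations, \emph{Acta Math.} 111 (1964), 247--302.
\bibitem{si} B.~Simon, The bound state of weakly coupled Schr\"odinger operators in one and two dimensions, \emph{Ann. Physics} 97 (1976), 279--288.
\bibitem{sw} E.~Skibsted and X.~P.~Wang, Two-body threshold spectral analysis, the critical case, arXiv:1006.2676.
\bibitem{ta} P.~Tak\'a\v{c}, On the Fredholm alternative for the $p$-Laplacian at the first eigenvalue, \emph{Indiana Univ. Math. J.} 51 (2002), 187--237.
\bibitem{to} P.~Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.
\end{thebibliography}

\end{document}
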